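\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathbf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\DLP}{\mathsf{DLP}}
\newcommand{\Ab}{\mathsf{A}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\lex}{\mathbin{\overrightarrow{\times}}}

\begin{document}

\begin{frontmatter}

\title{Generation and decidability for periodic $\ell$-pregroups\\ over arbitrary chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatos and Gallardo proved that the variety $\LP_n$ of $n$-periodic $\ell$-pregroups is generated by $\F_n(\Q\lex\Z)$, and that $\F_n(\Q\lex\Z)$ and $\F_n(\Z)$ have decidable equational theories. We determine all generators of $\LP_n$: they are the algebras that fail one explicit equation in two variables. Thus $\LP_n$ has a largest proper subvariety.

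For every chain $\Omega$, we then identify the variety generated by $\F_n(\Omega)$, give a finite basis for it, and show that its equational theory is decidable. When $\Omega$ is integral, this variety consists of all $n$-periodic $\ell$-pregroups whose invertible elements satisfy the equations of $\Aut(\Omega)$.

Finally, we prove that the quasiequational theory of $\F_n(\Omega)$ is decidable if and only if $\Aut(\Omega)$ is abelian. The corresponding questions for the full functional algebras $\F(\Omega)$ are also settled.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An \emph{$\ell$-pregroup} is a monoid with a compatible lattice order and two unary operations ${}^\ell$ and ${}^r$, subject to the laws
\[
x^\ell x\le 1\le xx^\ell,\qquad xx^r\le 1\le x^rx .
\]
If the two operations coincide, the algebra is a lattice-ordered group ($\ell$-group). More generally, it is \emph{$n$-periodic} if $2n$ applications of ${}^\ell$ return every element to itself. The $n$-periodic algebras form a variety $\LP_n$, which by \cite{GJ} is contained in the variety $\DLP$ of $\ell$-pregroups with a distributive lattice reduct.

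The main examples come from chains. The maps on a chain $\Omega$ that have residuals and dual residuals of every order form an $\ell$-pregroup $\F(\Omega)$. Its $n$-periodic elements form a subalgebra $\F_n(\Omega)$, and $\F_1(\Omega)$ is the automorphism $\ell$-group $\Aut(\Omega)$. Every member of $\DLP$ embeds in some $\F(\Omega)$ \cite{GH}, and $\F(\Z)$ generates $\DLP$ \cite{GG1}.

Our starting point is the theorem of Galatos and Gallardo \cite{GG2} that $\LP_n$ is generated by $\F_n(\Q\lex\Z)$ and has a decidable equational theory; here $\lex$ denotes the lexicographic product. They also prove decidability for the smaller variety $\V(\F_n(\Z))$, and note that $\F_n(\Q)$ is an $\ell$-group. Galatos and Santschi subsequently found a finite basis for $\V(\F_n(\Z))$ \cite{GS1}. They also showed that a distributive $\ell$-pregroup generates $\DLP$ precisely when it is not periodic \cite{GS2}. We describe all generators of $\LP_n$, and we extend the generation, axiomatization and decidability results from the chains $\Z$ and $\Q\lex\Z$ to all chains.

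Section~\ref{s:structure} describes $\F_n(\Omega)$ for an arbitrary chain and reduces questions about equations to transitive actions. A central role is played by the \emph{skeleton} of an $\ell$-pregroup, which is the $\ell$-group of its invertible elements.

In Section~\ref{s:generators} we exhibit an equation $\varepsilon_n$ in two variables such that \emph{a class of $n$-periodic $\ell$-pregroups generates $\LP_n$ iff one of its members fails $\varepsilon_n$} (Theorem~\ref{t:generators}). The case $n=1$ is Holland's theorem that the normal-valued $\ell$-groups form the largest proper variety of $\ell$-groups \cite{Ho76}. The generation theorem of \cite{GG2} follows by evaluating $\varepsilon_n$ at one point of $\Q\lex\Z$.

In Section~\ref{s:varieties} we attach to each chain $\Omega$ two ranks $\alpha\le\beta$ from the list $0,1,2,\dots,\omega,\infty$, neither depending on $n$, and prove that
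\[
\V(\F_n(\Omega))=\LP_n^\alpha\vee\Ab^\beta
\]
(Theorem~\ref{t:classification}). Here $\Ab^k$ is the $k$th power of the variety of abelian $\ell$-groups, $\Ab^\omega$ is the normal-valued variety, $\Ab^\infty$ is the variety of all $\ell$-groups, and $\LP_n^\alpha$ consists of the members of $\LP_n$ with skeleton in $\Ab^\alpha$. Every pair of ranks occurs, and each of these varieties is defined within $\LP_n$ by two explicit equations. For $n=1$ the classification is in essence Holland's analysis of the varieties generated by automorphism groups of chains \cite{Ho85}, and we claim no novelty for that case.

In Section~\ref{s:decidability} we show that \emph{the equational theory of $\F_n(\Omega)$ is decidable for every chain} (Theorem~\ref{t:equational}), whereas \emph{its quasiequational theory is decidable iff $\Aut(\Omega)$ is abelian} (Theorem~\ref{t:dichotomy}). For the class of all $\ell$-groups, undecidability of the quasiequational theory follows from the work of Glass and Gurevich \cite{GlGu}. We obtain it already for the metabelian $\ell$-group $\Aut(\Z\lex\Z)$, by a direct simulation of counter machines. The same simulation works in $\F(\Z)$, which allows us to treat the algebras $\F(\Omega)$ as well.

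\section{The algebra $\F_n(\Omega)$ over an arbitrary chain}\label{s:structure}

Throughout, $n$ is a fixed positive integer and chains are non-empty. We write $\Z^k$ for the $k$th lexicographic power of $\Z$, so that $\Z^0$ is a point. The length of an equation $\varepsilon$ is denoted by $|\varepsilon|$.

\subsection{Components and local maps}

In $\F(\Omega)$ the product is composition, the order is pointwise, and the two inverses are determined by
\[
f^\ell(a)\le b\iff a\le f(b),\qquad f(a)\le b\iff a\le f^r(b).
\]
For order-preserving maps these equivalences amount to the four defining inequalities of $\ell$-pregroups. Consequently, a map from an $\ell$-pregroup to the order-preserving maps on $\Omega$ is a homomorphism into $\F(\Omega)$ as soon as it preserves $\cdot$, $1$, $\wedge$ and $\vee$. In particular, restricting a subalgebra of $\F(\Omega)$ to an invariant subset is a homomorphism. Also, if $C\subseteq\Omega$ is convex, then extension by the identity embeds $\F(C)$ in $\F(\Omega)$.

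In every $\ell$-pregroup, ${}^\ell$ and ${}^r$ are mutually inverse, reverse products, and exchange $\wedge$ with $\vee$. For $i\in\Z$ we write $x^{(i)}$ for the $i$th iterate of ${}^\ell$, so $x^{(-1)}=x^r$. As in \cite{GJ,GS1}, we use the terms
\[
\sigma(x)=\bigwedge_{i=0}^{n-1}x^{(2i)},\qquad \gamma(x)=\bigvee_{i=0}^{n-1}x^{(2i)} .
\]
In an $n$-periodic algebra their values are fixed by ${}^{\ell\ell}$, hence invertible, and both terms fix the invertible elements. So the skeleton is the image of $\sigma$, and surjective homomorphisms map skeletons onto skeletons.

\begin{theorem}[\cite{GG2}]\label{t:embedding}
Each member of $\LP_n$ embeds in $\F_n(J\lex\Z)$ for some chain $J$.
\end{theorem}

Two points of a chain lie in the same \emph{component} if there are only finitely many points between them. A component is \emph{integral} if it is isomorphic to $\Z$; every other component has a least or a greatest element. A point is \emph{integral} if its component is, and a chain is \emph{integral} if all its points are. We write $x+1$ and $x-1$ for the upper and lower covers of $x$, when they exist.

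Recall from \cite{GG1,GG2} that $\F(\Z)$ consists of the order-preserving finite-to-one maps on $\Z$, and $\F_n(\Z)$ of the order-preserving maps with $f(x+n)=f(x)+n$ for all $x$. We call a map on $\Omega$ \emph{local} if it acts on each integral component as an element of $\F_n(\Z)$ and fixes all other points. For integral chains, the first two parts of the next lemma appear in \cite{GG2}.

\begin{lemma}\label{l:structure}
Let $\Omega$ be a chain.
\begin{enumerate}
\item If $f\in\F(\Omega)$ and $x$ is integral, then $f^{(2i)}(x)=f(x-i)+i$ for all $i\in\Z$.
\item Local maps belong to $\F_n(\Omega)$, and every $f\in\F_n(\Omega)$ has the form $\sigma(f)h$ with $h$ local.
\item If $\Omega$ has no integral points, then $\F(\Omega)=\Aut(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in\F(\Omega)$. We have $f^{\ell\ell}(x)\le b$ iff $x\le f^\ell(b)$, iff $y<f^\ell(b)$ for all $y<x$, iff $f(y)<b$ for all $y<x$. So $f^{\ell\ell}(x)$ is the least strict upper bound of $\{f(y):y<x\}$. Since $f$ preserves existing joins, we obtain the following facts, together with their duals for $f^{rr}$.
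\begin{itemize}
\item[(a)] If $x-1$ exists, then $f(x-1)+1$ exists and equals $f^{\ell\ell}(x)$.
\item[(b)] If $x$ has no lower cover, then $f(x)\le f^{\ell\ell}(x)$. Equality holds unless $f$ is constant on an interval $[y,x]$ with $y<x$, and such an interval is infinite.
\end{itemize}
Part (1) follows from (a) and its dual.

Call $x$ \emph{stable} if $f^{(2i)}(x)$ does not depend on $i\in\Z$. By (a) and its dual, a component with one stable point consists of stable points.

(2) The residuals of a local map are computed componentwise, which gives the first claim. Let $f\in\F_n(\Omega)$. If $x$ has no lower cover, then the periodic sequence $f^{(2i)}(x)$ is monotone by (b), so $x$ is stable. The same holds if $x$ has no upper cover. Hence $f$ and $\sigma(f)$ agree on all non-integral components. On an integral component $C$, part (1) gives $f(x+n)=f(x)+n$. So all the maps $f^{(2i)}$ send $C$ into a single component, and the automorphism $\sigma(f)$ sends $C$ onto it. Thus $\sigma(f)^{-1}f$ is local.

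(3) Suppose that some $g\in\F(\Omega)$ has constant value $a$ on an infinite interval $[b,c]$. By the description of $g^{\ell\ell}$, the cover $a+1$ exists and is the value of $g^{\ell\ell}$ on $(b,c]$. Fibers of elements of $\F(\Omega)$ are closed intervals, so the argument can be repeated, and also dualized. This makes $a$ integral, a contradiction. Therefore equality always holds in (b) and its dual. It follows that all points are stable, so $f^{\ell\ell}=f$ for every $f\in\F(\Omega)$.
\end{proof}

\subsection{Failures in wreath products}

Let $\m G\le\Aut(J)$ and $\m B\le\F_n(K)$ be subalgebras. The \emph{wreath product} $\m G\wr\m B$ of \cite{GG2} can be viewed as the subalgebra of $\F_n(J\lex K)$ consisting of all maps
\[
f(j,a)=(\widetilde f(j),f_j(a)),\qquad \widetilde f\in G,\quad f_j\in B .
\]
We call $\widetilde f$ the \emph{global part} of $f$, and $f_j$ its \emph{local part} at $j$. For even $m$, the map $f^{(m)}$ has global part $\widetilde f$ and local part $(f_j)^{(m)}$ at $j$. For odd $m$, it has global part $\widetilde f^{-1}$ and local part $(f_k)^{(m)}$ at $j$, where $k=\widetilde f^{-1}(j)$.

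Up to isomorphism, $\m G\wr\m B$ depends on $\m B$ only as an abstract algebra. If $K$ is a point, then $\m G\wr\m B=\m G$. By Lemma~\ref{l:structure}, $\F_n(J\lex\Z)=\Aut(J)\wr\F_n(\Z)$.

The following is a form of the diagram method of \cite{HM,GG1,GG2}, in which the second factor may also be changed.

\begin{lemma}\label{l:transfer}
Suppose that an equation $\varepsilon$ fails in $\m G\wr\m B$ under $x_i\mapsto f_i$, and that $\m B\in\V(\m B')$, where $\m B'\le\F_n(K')$. Then there are a set $X\subseteq J$ with $|X|\le|\varepsilon|$ and elements $b_{i,j}\in B'$ with the following property. If $e\colon X\to J'$ is an order embedding into a chain, and $f_i'\in\Aut(J')\wr\m B'$ satisfy
\[
f_i'(e(j),a)=\bigl(e(\widetilde f_i(j)),\,b_{i,j}(a)\bigr)\quad\text{whenever } j,\widetilde f_i(j)\in X\text{ and }a\in K',
\]
then $\varepsilon$ fails under $x_i\mapsto f_i'$.
\end{lemma}

\begin{proof}
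We may assume that $\varepsilon$ is $u=v$, where $u$ and $v$ are built from $1$ and the terms $x_i^{(m)}$ by products, joins and meets. For such a term $w$, let $\widetilde w$ be the global part of its value. For $j\in J$ we define a term $w^j$ in new variables $x_{i,k}$ ($k\in J$) by recursion.
\begin{itemize}
\item $1^j=1$, and $(x_i^{(m)})^j=x_{i,k}^{(m)}$, where $k=j$ for even $m$ and $k=\widetilde f_i^{-1}(j)$ for odd $m$.
\item $(w_1w_2)^j=w_1^kw_2^j$, where $k=\widetilde w_2(j)$.
\item $(w_1\vee w_2)^j$ is $w_1^j$, $w_2^j$ or $w_1^j\vee w_2^j$, according as $\widetilde w_1(j)$ is greater than, less than or equal to $\widetilde w_2(j)$. Meets are treated dually.
\end{itemize}
By induction, the local part of the value of $w$ at $j$ is the value of $w^j$ under $x_{i,k}\mapsto(f_i)_k$.

Since $\varepsilon$ fails, there is $j_0$ such that $\widetilde u(j_0)\ne\widetilde v(j_0)$, or such that $u^{j_0}=v^{j_0}$ fails in $\m B$. In the first case choose the $b_{i,j}$ arbitrarily. In the second case the same equation fails in $\m B'$, and we let $x_{i,j}\mapsto b_{i,j}$ be a failing assignment.

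Let $X$ be the set of points of $J$ met in the recursions for $u$ and $v$ at $j_0$, including the values of the global parts. Besides $j_0$, it has at most one point for each occurrence of a variable. The recursions use only the order on $X$ and those pairs $(j,\widetilde f_i(j))$ that lie in $X^2$. So they run in the same way for the maps $f_i'$ at $e(j_0)$. The resulting values of $u$ and $v$ therefore differ at $e(j_0)$, either in their global or in their local parts.
\end{proof}

\subsection{Transitive algebras}

We call a subalgebra of $\F_n(\Omega)$ \emph{transitive} if its skeleton acts transitively on $\Omega$.

\begin{lemma}\label{l:orbits}
If $\m A\le\F_n(\Omega)$, then every orbit of its skeleton is invariant under $\m A$. Hence $\m A$ is a subdirect product of its restrictions to these orbits, and every subvariety of $\LP_n$ is generated by its transitive members.
\end{lemma}

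\begin{proof}
Let $f\in A$ and $p\in\Omega$. If $f(p)=\sigma(f)(p)$, then $f(p)$ lies in the orbit of $p$. Otherwise, by Lemma~\ref{l:structure}, the component $C$ of $p$ is integral. Moreover, $f$ is not injective on $C$, since an injective member of $\F_n(\Z)$ is a translation.

The local map $e=f^rf$ sends each point to the top of its $f$-fiber. Put $d(x)=e(x)-x$ for $x\in C$, and let $m\ge1$ be the maximum of $d$. For $e'=e\wedge e^{rr}$ we have
\[
e'(x)-x=\min\{d(x),d(x+1)\}=\max\{d(x)-1,0\}.
\]
By Lemma~\ref{l:structure}(1), $\gamma(e)$ and $\gamma(e')$ translate $C$ by $m$ and by $m-1$, respectively. So $C$ lies in a single orbit. This orbit also contains $\sigma(f)[C]$, and hence $f(p)$. The last assertion follows from Theorem~\ref{t:embedding}.
\end{proof}

The next fact is due to Galatos and Santschi \cite{GS1}. We include a short proof.

\begin{lemma}\label{l:subalgebras}
A subalgebra $\m B$ of $\F_n(\Z)$ that contains all translations is equal to $\F_d(\Z)$ for some $d\mid n$.
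\end{lemma}

\begin{proof}
The set $\{f\in B:f\ge1,\ f(0)=0\}$ is finite and closed under joins and products. So it has a largest element $M$, and $M$ is a closure operator. Every $g\in B$ with $g(0)=0$ satisfies $g\le g\vee1\le M$. Taking $g(x)=f(x+y)-f(y)$ gives
\begin{equation}\label{e:subadditive}
f(x+y)\le f(y)+M(x)\qquad(f\in B,\ x,y\in\Z).
\end{equation}
With $f=M$, this shows that the fixed points of $M$ are closed under addition. They include $n\Z$, so they form a group $d\Z$ with $d\mid n$, and $M(x)=d\lceil x/d\rceil$. Now \eqref{e:subadditive} with $x=\pm d$ yields $B\subseteq F_d(\Z)$. Conversely, each $f\in\F_d(\Z)$ satisfies $f(x)=\min_{0\le y<d}\bigl(f(y)+M(x-y)\bigr)$, and so belongs to $B$.
\end{proof}

Let $\m A\le\F_n(\Omega)$ be transitive and not an $\ell$-group. Then $\Omega$ has an integral point, so by transitivity we may write $\Omega=J\lex\Z$. Fix $j\in J$. The maps $f_j$, for $f\in A$ with $\widetilde f(j)=j$, form an algebra $\F_d(\Z)$ by Lemma~\ref{l:subalgebras}. Composing with elements of the skeleton, whose local parts are translations, we obtain
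\begin{equation}\label{e:local}
\{f_i: f\in A,\ \widetilde f(i)=k\}=F_d(\Z)\qquad\text{for all }i,k\in J .
\end{equation}
We call $d$ the \emph{period} of $\m A$. A transitive $\ell$-group has period $1$.

\section{The generators of $\LP_n$}\label{s:generators}

An $\ell$-group is \emph{normal-valued} if each of its values is normal in its cover. By Wolfenstein's theorem \cite{Wo}, this holds iff $vu\le u^2v^2$ for all $u,v\ge1$. We show that a single failure of this inequality lets a transitive algebra realize all the finite data occurring in Lemma~\ref{l:transfer}.

\subsection{Doubling intervals}

Let $\m G\le\Aut(J)$. A \emph{translate} of an interval is its image under an element of $G$. Closed intervals are \emph{non-overlapping} if they can be listed so that each ends no later than the next begins. An interval $[a,b]$ with $a<b$ is \emph{doubling} if it contains two non-overlapping translates of itself.

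\begin{lemma}\label{l:doubling}
If $\m G\le\Aut(J)$ is not normal-valued, then it has a doubling interval.
\end{lemma}

\begin{proof}
Choose $u,v\ge1$ and $p$ with $u^2v^2p<vup$. If $up\le vp$, then $vup\le v^2p\le u^2v^2p$. Hence $p\le vp<up$. Put
\[
U=[p,up],\qquad V=[p,vp],\qquad W=[vp,up].
\]
The interval $vU=[vp,vup]$ contains the consecutive intervals $W$, $uU$ and $u^2V$. So $U$ contains non-overlapping translates of $W$, $U$ and $V$. By iteration, $U$ contains four non-overlapping translates of $V$, and also four of $W$.

The intervals $vV$ and $W$ have the same left endpoint. Let $I=V$ if $W\subseteq vV$, and $I=W$ otherwise. Then $I$ has more than one point, and it contains a translate of each of $V$ and $W$. Among four non-overlapping translates of $I$ in $U$, at most one has $vp$ strictly between its endpoints. So two of them lie in $V$, or two lie in $W$. Translating that interval into $I$ shows that $I$ is doubling.
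\end{proof}

Call $Y\subseteq J$ \emph{homogeneous} for $\m G$ if every order isomorphism between two subsets of $Y$ extends to an element of $G$. The lattice argument below is the classical one for doubly transitive $\ell$-permutation groups; see \cite{Gl}.

\begin{lemma}\label{l:homogeneous}
A transitive $\m G\le\Aut(J)$ with a doubling interval has homogeneous sets of every finite size.
\end{lemma}

\begin{proof}
Let $I$ be doubling. For any $m$, it contains $m$ non-overlapping translates of itself. Let $Y$ be the set of their left endpoints. If $x<x'$ and $y<y'$ are in $Y$, then $[x,x']$ contains a translate of $I$, and $I\supseteq[y,y']$. So some $g\in G$ has $gx\le y$ and $gx'\ge y'$. Exchanging the two pairs and inverting, we also find $g\in G$ with $gx\ge y$ and $gx'\le y'$.

Let $\pi$ be an order isomorphism between subsets of $Y$, with non-empty domain $D$. By the above, for distinct $x,x'\in D$ there is $k_{x,x'}\in G$ with $k_{x,x'}(x)\le\pi x$ and $k_{x,x'}(x')\ge\pi x'$. Choose $h_x\in G$ with $h_x(x)=\pi x$. Then
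\[
\bigwedge_{x\in D}\Bigl(h_x\vee\bigvee_{x'\in D\setminus\{x\}}k_{x,x'}\Bigr)
\]
extends $\pi$.
\end{proof}

\begin{theorem}\label{t:transitive}
A transitive algebra of period $d$ whose skeleton is not normal-valued generates $\LP_d$.
\end{theorem}

\begin{proof}
Let $\m A\le\F_n(\Omega)$ be such an algebra, with skeleton $\m G$. If $d=1$, let $J=\Omega$ and let $\m B$ be the trivial algebra acting on a point. If $d>1$, write $\Omega=J\lex\Z$ and let $\m B=\F_d(\Z)$. In both cases $\m A\le\Aut(J)\wr\m B$, so $\m A\in\LP_d$.

By Lemma~\ref{l:doubling}, $\m G$ has a doubling interval in $\Omega$. Such an interval is infinite, so it projects to a doubling interval for the action of $\m G$ on $J$. Given $m$, Lemma~\ref{l:homogeneous} provides a homogeneous subset of $J$ with $3m$ points. Divide it into consecutive triples $y^-<y<y^+$, and let $Y$ be the set of the $m$ middle points.

Let $\pi$ be an order isomorphism between subsets of $Y$, with domain $D$, and let $b_j\in B$ for $j\in D$. We claim that some $f\in A$ satisfies $f(j,a)=(\pi j,b_j(a))$ for all $j\in D$ and all $a$. We may assume $D\neq\emptyset$. By \eqref{e:local}, or by transitivity when $d=1$, for each $j\in D$ there is $h_j\in A$ that has the required values at $j$. By homogeneity there is $k_j\in G$ whose global part sends $j$ to $(\pi j)^-$ and every other $i\in D$ to $(\pi i)^+$. On the points with first coordinate $j$, the map $h_j\vee k_j$ agrees with $h_j$, while $h_i\vee k_i$ exceeds $h_j$ for $i\ne j$. So $f=\bigwedge_{j\in D}(h_j\vee k_j)$ proves the claim.

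Now suppose that $\varepsilon$ fails in $\LP_d$. By Theorem~\ref{t:embedding}, it fails in $\Aut(I)\wr\m B$ for some chain $I$. Apply Lemma~\ref{l:transfer} with $\m B'=\m B$, and embed the resulting set $X$ in $Y$, taking $m=|X|$. The claim supplies the maps $f_i'$ inside $\m A$. Hence $\varepsilon$ fails in $\m A$.
\end{proof}

\subsection{The largest proper subvariety}

Let $\LP_n^\omega$ be the variety of $n$-periodic $\ell$-pregroups with normal-valued skeleton. Write $|z|=z\vee z^\ell$ for a term $z$, put $u=|\sigma(x)|$ and $v=|\sigma(y)|$, and consider
\begin{equation}\tag{$\varepsilon_n$}
(u^2v^2)^\ell\, vu\ \wedge\ \bigwedge_{i=0}^{n-2}(x^rx)^{(-2i)}\ \le\ 1 .
\end{equation}
For $n=1$ the indexed meet is omitted.

\begin{theorem}\label{t:generators}
A class of $n$-periodic $\ell$-pregroups generates $\LP_n$ iff one of its members fails $\varepsilon_n$. The variety defined within $\LP_n$ by $\varepsilon_n$ is the largest proper subvariety of $\LP_n$, and it is equal to
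\[
\mathsf M_n=\LP_n^\omega\ \vee\bigvee_{d\mid n,\ d<n}\LP_d .
\]
\end{theorem}

\begin{proof}
Let $\mathsf W$ be a proper subvariety of $\LP_n$. By Theorem~\ref{t:transitive}, each transitive member of $\mathsf W$ either lies in $\LP_n^\omega$ or generates $\LP_d$ for some $d\mid n$, and in the second case $d\ne n$. So $\mathsf W\subseteq\mathsf M_n$ by Lemma~\ref{l:orbits}.

Next, $\mathsf M_n$ satisfies $\varepsilon_n$. In $\LP_n^\omega$ the first meetand is at most $1$. Let $d$ be a proper divisor of $n$, and let $f\in\F_d(J\lex\Z)$. By Lemma~\ref{l:structure}(1),
\begin{equation}\label{e:fiber}
(f^rf)^{(-2i)}(p)>p\iff f(p+i)=f(p+i+1).
\end{equation}
This cannot hold for all $0\le i\le n-2$, because $d\le n-1$ and $f(p+d)=f(p)+d$. So the indexed meet is at most $1$ throughout $\LP_d$.

It remains to show that $\varepsilon_n$ fails in $\LP_n$. In $\F_n(\Q\lex\Z)$ take
\[
x(j,a)=(j+1,\ n\lfloor a/n\rfloor),\qquad y(j,a)=(\max\{j,3j\},\ a),
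\]
and let $p=(0,0)$. The points $vu(p)$ and $u^2v^2(p)$ have first coordinates $3$ and $2$, so the first meetand moves $p$ up. By \eqref{e:fiber}, so do all the others.
\end{proof}

The same argument describes every subvariety up to its normal-valued part.

\begin{corollary}
Every subvariety $\mathsf W$ of $\LP_n$ is the join of $\mathsf W\cap\LP_n^\omega$ and those varieties $\LP_d$, with $d\mid n$, that it contains.
\end{corollary}

By \cite{GS2}, this applies to every proper subvariety of $\DLP$, for a suitable $n$.

\section{The varieties $\V(\F_n(\Omega))$}\label{s:varieties}

A \emph{rank} is an element of the chain $0<1<2<\dots<\omega<\infty$. For finite $k$, let $\Ab^k$ be the variety of $\ell$-groups $\m G$ that have $\ell$-ideals $1=N_0\subseteq\dots\subseteq N_k=G$ with abelian successive quotients. Let $\Ab^\omega$ be the normal-valued variety and $\Ab^\infty$ the variety of all $\ell$-groups. These varieties form an increasing chain; see \cite{GHM}. For each rank $\alpha$ put
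\[
\LP_n^\alpha=\{\m A\in\LP_n:\text{ the skeleton of }\m A\text{ is in }\Ab^\alpha\}.
\]
This is a variety, since the skeleton is the image of the term $\sigma$. Note that $\LP_1^\alpha=\Ab^\alpha$ and $\LP_n^\infty=\LP_n$. Also $\LP_n^0$ is trivial, because $\sigma(x)\le x\le\gamma(x)$.

\subsection{From normal-valued actions to powers of $\Z$}

Let $\m G\le\Aut(J)$ be transitive. A \emph{congruence} of the action is a $G$-invariant equivalence relation on $J$ with convex classes. We call a pair of congruences $\theta\subseteq\theta'$ \emph{abelian} if the stabilizer of a $\theta'$-class induces an abelian group on the set of $\theta$-classes inside it.

We use three standard facts from \cite{Gl}.
\begin{itemize}
\item The congruences form a chain, isomorphic to the chain of convex $\ell$-subgroups that contain a given point stabilizer.
\item Every pair of distinct points lies in $\theta'\setminus\theta$ for some covering pair $\theta\subset\theta'$ of congruences.
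\item If $\m G$ is normal-valued, then every covering pair is abelian. (The induced group is the quotient of the cover of a value by that value, so it embeds in $\mathbb R$.)
\end{itemize}

\begin{lemma}\label{l:filtration}
For finite $k$, a transitive $\m G\le\Aut(J)$ lies in $\Ab^k$ iff there are congruences $\theta_0\subseteq\dots\subseteq\theta_k$, starting with equality and ending with $J^2$, whose consecutive pairs are abelian.
\end{lemma}

\begin{proof}
Given such congruences, let $N_i$ be the $\ell$-ideal of elements that fix every $\theta_i$-class. Then each $N_i/N_{i-1}$ is abelian.

Conversely, given the $\ell$-ideals $N_i$, let $\theta_i$ be the orbit relation of $N_i$. It is $G$-invariant because $N_i$ is normal. Its classes are convex: if $p\le gp\le hp$ with $g\in G$ and $h\in N_i$, then $(g\vee1)\wedge(h\vee1)$ lies in $N_i$ and sends $p$ to $gp$.

Let $K$ be a $\theta_i$-class. The group $N_i$ acts transitively on $K/\theta_{i-1}$ through an abelian quotient, so each of its elements fixes all of these classes or none. Suppose that $g\in G$ fixes the class of $x\in K$ and moves the class of $y\in K$. We may assume $gy>y$. Choose $h\in N_i$ with $hy=gy$. Then $(g\vee1)\wedge(h\vee1)\in N_i$ fixes the class of $x$ and moves the class of $y$, which is impossible. So the stabilizer of $K$ induces on $K/\theta_{i-1}$ the same abelian group as $N_i$ does.
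\end{proof}

The \emph{leading term} of a non-zero vector in $\Z^k$ consists of the position and the value of its first non-zero coordinate. Since $\Aut(\Z^k)=\Aut(\Z^{k-1})\wr\Aut(\Z)$, the automorphisms of $\Z^k$ are exactly the maps whose $i$th coordinate has the form $a_i+\varphi_i(a_1,\dots,a_{i-1})$, for arbitrary functions $\varphi_i$. Consequently:
\begin{equation}\label{e:leading}
\parbox{0.8\textwidth}{a partial injection on $\Z^k$ extends to an automorphism iff it preserves the leading terms of differences of distinct points.}
\end{equation}

We also use the theorem of Gurevich and Kokorin \cite{GK} that all non-trivial totally ordered abelian groups have the same universal theory. It implies that, for a finite subset of such a group, some homomorphism from the generated subgroup to $\Z$ preserves the signs of the given elements.

\begin{lemma}\label{l:compression}
Let $\m G\le\Aut(J)$ be transitive and let $X\subseteq J$ be finite. Suppose that
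\[
\theta_1'\supseteq\theta_1\supseteq\theta_2'\supseteq\theta_2\supseteq\dots\supseteq\theta_k'\supseteq\theta_k
\]
are congruences, that each pair $\theta_i\subseteq\theta_i'$ is abelian, and that each pair of distinct points of $X$ lies in some $\theta_i'\setminus\theta_i$. Then there is an order embedding $e\colon X\to\Z^k$ such that for every $g\in G$ some $g'\in\Aut(\Z^k)$ satisfies $g'e(x)=e(gx)$ whenever $x,gx\in X$.
\end{lemma}

\begin{proof}
Fix a $\theta_i'$-class $K_i$, and let $H_i$ be the group induced on $K_i/\theta_i$. It is abelian and transitive, so it acts regularly and is totally ordered. For $(x,y)\in\theta_i'$, choose $g\in G$ with $gx\in K_i$, and let $\delta_i(x,y)\in H_i$ be the element that takes the class of $gx$ to the class of $gy$. As $H_i$ is abelian, this does not depend on $g$. Thus $\delta_i$ is $G$-invariant and satisfies $\delta_i(x,z)=\delta_i(x,y)+\delta_i(y,z)$. Also $\delta_i(x,y)>0$ iff $x/\theta_i<y/\theta_i$.

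Choose a homomorphism $\psi_i$ to $\Z$ that is defined on the values of $\delta_i$ at pairs from $X$ and preserves their signs. In each $\theta_i'$-class that meets $X$ choose a point of $X$, and let $r_i(x)$ be the point chosen in the class of $x$. Define the $i$th coordinate of $e(x)$ to be $\psi_i\delta_i(r_i(x),x)$.

Let $x,y\in X$ with $(x,y)\in\theta_i'\setminus\theta_i$. The first $i-1$ coordinates of $e(y)-e(x)$ vanish, and the $i$th is $\psi_i\delta_i(x,y)\ne0$. So $e$ is an order embedding, and the leading term of $e(y)-e(x)$ is unchanged when $(x,y)$ is replaced by a pair $(gx,gy)$ from $X$. Now apply \eqref{e:leading}.
\end{proof}

For the lowest level of an action we need the following result of Galatos and Santschi.

\begin{theorem}[\cite{GS1}]\label{t:GS}
An $n$-periodic $\ell$-pregroup whose skeleton is totally ordered and abelian belongs to $\V(\F_n(\Z))$.
\end{theorem}

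\begin{theorem}\label{t:powers}
For finite $k$, we have $\LP_n^k=\V(\F_n(\Z^k))$. An equation $\varepsilon$ holds in $\LP_n^\omega$ iff it holds in $\F_n(\Z^k)$ for $k=|\varepsilon|^2$. In particular, $\LP_n^\omega=\bigvee_{k<\omega}\LP_n^k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:filtration}, $\F_n(\Z^k)\in\LP_n^k$. Suppose that $\varepsilon$ fails in $\LP_n^k$. Then it fails in a transitive $\m A\le\F_n(\Omega)$ with skeleton $\m G\in\Ab^k$. If $\m A=\m G$, then $\varepsilon$ fails in $\Aut(\Z^k)$ by Lemmas~\ref{l:transfer}, \ref{l:filtration} and~\ref{l:compression}, with $\m B$ and $\m B'$ trivial.

Otherwise $\Omega$ is integral. Take congruences as in Lemma~\ref{l:filtration}, and let $\theta$ be the first of them that differs from equality. It relates some point to its cover, so by transitivity its classes are unions of components. Fix a $\theta$-class $K$. By Lemma~\ref{l:structure}(2), the elements of $\m A$ that map $K$ into itself form a subalgebra. Let $\m B\le\F_n(K)$ be its restriction to $K$. The skeleton of $\m B$ is abelian and transitive, hence totally ordered. So $\m B\in\V(\F_n(\Z))$ by Theorem~\ref{t:GS}.

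Put $J=\Omega/\theta$, and identify each $\theta$-class with $K$ by means of an element of $G$. Then $\Omega=J\lex K$ and $\m A\le\widetilde{\m G}\wr\m B$, where $\widetilde{\m G}$ is the $\ell$-group induced on $J$. The remaining congruences divide this action into at most $k-1$ abelian steps. By Lemma~\ref{l:transfer} with $\m B'=\F_n(\Z)$, and Lemma~\ref{l:compression}, the equation fails in $\Aut(\Z^{k-1})\wr\F_n(\Z)=\F_n(\Z^k)$.

Finally, suppose that $\varepsilon$ fails in a transitive member of $\LP_n^\omega$. This algebra is contained in some $\widetilde{\m G}\wr\m B$, where $\widetilde{\m G}$ is transitive and normal-valued, and $\m B$ is trivial or equal to $\F_n(\Z)$. Take $X$ from Lemma~\ref{l:transfer}, with $\m B'=\m B$. The pairs of distinct points of $X$ determine $m<|\varepsilon|^2$ covering pairs of congruences, all of them abelian. By Lemma~\ref{l:compression}, $\varepsilon$ fails in $\Aut(\Z^m)\wr\m B$. This algebra lies in $\LP_n^k$ for $k=|\varepsilon|^2$, so $\varepsilon$ fails in $\F_n(\Z^k)$. The converse holds because $\LP_n^k\subseteq\LP_n^\omega$.
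\end{proof}

\subsection{Towers}

We now locate the algebras $\F_n(\Z^k)$ inside $\F_n(\Omega)$, by the familiar device of patching maps on disjoint convex sets; compare \cite{Ho85}. A \emph{tower of height $k$} at $p\in\Omega$ is a sequence of convex sets $\{p\}=C_0\subseteq\dots\subseteq C_k$ such that, for $1\le i\le k$, some automorphism $t_i$ of $C_i$ maps $C_{i-1}$ entirely above itself.

\begin{lemma}\label{l:towers}
Let $O$ be an orbit of $\Aut(\Omega)$, let $\m G$ be the $\ell$-group induced on $O$, and let $1\le k<\omega$. If $\m G\notin\Ab^{k-1}$, then $\Aut(\Z^k)$ embeds in $\Aut(\Omega)$. If, in addition, the points of $O$ are integral in $\Omega$, then $\F_n(\Z^k)$ embeds in $\F_n(\Omega)$.
\end{lemma}

\begin{proof}
We first find a tower of height $k$ at a point of $O$. Suppose that $\m G$ is normal-valued. Covering pairs are then abelian, so by Lemma~\ref{l:filtration} there are congruences $\theta_0\subsetneq\dots\subsetneq\theta_k$, with $\theta_0$ the equality. Fix $p\in O$, and let $C_i$ be the convex hull in $\Omega$ of the $\theta_i$-class of $p$. For $t_i$, restrict to $C_i$ an automorphism that moves $p$ to a higher $\theta_{i-1}$-class within its $\theta_i$-class.

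If $\m G$ is not normal-valued, Lemmas~\ref{l:doubling} and~\ref{l:homogeneous} give a homogeneous set $x_{-2k}<\dots<x_{2k}$ in $O$. Let $C_i$ be the interval $[x_{-2i},x_{2i}]$ of $\Omega$, and let $t_i$ fix its endpoints and send $x_{-2i+2}$ to $x_{2i-1}$. This is a tower at $p=x_0$.

Replacing $t_i$ by $t_i\vee1$, we may assume $t_i\ge1$. We claim that if $\m D\le\F_n(C_{i-1})$, then $\Aut(\Z)\wr\m D$ embeds in $\F_n(C_i)$. Write $t=t_i$. To the element with global part $j\mapsto j+m$ and local parts $b_j$, assign the order-preserving map $t^mb$, where $b$ acts as $t^jb_jt^{-j}$ on $t^j[C_{i-1}]$ and fixes all other points. On the invariant set $\bigcup_jt^j[C_{i-1}]\cong\Z\lex C_{i-1}$, this is the defining action of the wreath product. On the complement it is $t^m$. Since $t\ge1$, both actions preserve $\cdot$, $1$, $\wedge$ and $\vee$, and the first is faithful. This proves the claim.

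Starting from the trivial algebra on $C_0$, and using $\Aut(\Z)\wr\Aut(\Z^{i-1})=\Aut(\Z^i)$, we embed $\Aut(\Z^k)$ in $\Aut(C_k)$. If $p$ is integral, then $C_1$ contains its component, because it is convex and contains all the points $t_1^jp$. So we may instead start from a copy of $\F_n(\Z)$ in $\F_n(C_1)$, and use $\Aut(\Z)\wr\F_n(\Z^{i-1})=\F_n(\Z^i)$ for $i\ge2$. In both cases we finish by extending the maps by the identity outside $C_k$.
\end{proof}

\subsection{Classification and axiomatization}

Let $\beta(\Omega)$ be the least rank $\beta$ with $\Aut(\Omega)\in\Ab^\beta$. Let $\alpha(\Omega)$ be the least rank $\alpha$ such that the $\ell$-group induced by $\Aut(\Omega)$ on the set of integral points lies in $\Ab^\alpha$; it is $0$ if there are no such points. Clearly $\alpha(\Omega)\le\beta(\Omega)$.

\begin{theorem}\label{t:classification}
For every chain $\Omega$ and every $n$,
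\[
\V(\F_n(\Omega))=\LP_n^{\alpha(\Omega)}\vee\Ab^{\beta(\Omega)}.
\]
\end{theorem}

\begin{proof}
Write $\alpha$ and $\beta$ for the two ranks. By Lemma~\ref{l:orbits}, $\F_n(\Omega)$ is a subdirect product of its restrictions to the orbits of $\Aut(\Omega)$. An orbit of integral points gives an algebra in $\LP_n^\alpha$, which has period $n$ because all local maps are present. Any other orbit gives an $\ell$-group in $\Ab^\beta$, by Lemma~\ref{l:structure}(2). This proves one inclusion.

If $\alpha=\infty$, then the action on some orbit of integral points is not normal-valued, and $\F_n(\Omega)$ generates $\LP_n$ by Theorem~\ref{t:transitive}. Otherwise, for each finite $k$ with $1\le k\le\alpha$, the action on some orbit of integral points lies outside $\Ab^{k-1}$. So $\F_n(\Z^k)$ embeds in $\F_n(\Omega)$ by Lemma~\ref{l:towers}, and Theorem~\ref{t:powers} gives $\LP_n^\alpha\subseteq\V(\F_n(\Omega))$. The same argument for $\Aut(\Omega)$, using all orbits and the embeddings of $\Aut(\Z^k)$, gives $\Ab^\beta\subseteq\V(\Aut(\Omega))$.
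\end{proof}

\begin{corollary}
\begin{enumerate}
\item For $n\ge2$, the algebra $\F_n(\Omega)$ generates $\LP_n$ iff the action of $\Aut(\Omega)$ on the integral points is not normal-valued.
\item If $\Omega$ is integral, then an $n$-periodic $\ell$-pregroup lies in $\V(\F_n(\Omega))$ iff its skeleton lies in $\V(\Aut(\Omega))$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), if $\alpha(\Omega)\le\omega$, then $\F_n(\Omega)\in\LP_n^\omega\vee\LP_1\subseteq\mathsf M_n$. In (2) the two ranks coincide.
\end{proof}

To axiomatize these varieties, define the following $\ell$-group terms, where square brackets denote commutators:
\begin{gather*}
\kappa_0=|x_0|,\qquad \kappa_{k+1}=\bigl|\,[\,\kappa_k\wedge|x_{k+1}|,\ \kappa_k\wedge|y_{k+1}|\,]\,\bigr|,\\
\kappa_\omega=1\vee(|x|^2|y|^2)^{-1}|y||x|,\qquad\kappa_\infty=1 .
\end{gather*}
The equation $\kappa_\alpha=1$ defines $\Ab^\alpha$. For finite $\alpha$ this is the usual basis for a product variety, and we recall the induction. If $\m G\in\Ab^{k+1}$, then the values of $\kappa_k$ lie in an abelian $\ell$-ideal, so $\kappa_{k+1}=1$. Conversely, suppose that $\kappa_{k+1}=1$ holds and that $a$ is a value of $\kappa_k$. Then the elements between $1$ and $a$ commute, so the convex $\ell$-subgroup generated by $a$ is abelian. Every $\ell$-group has a largest abelian convex $\ell$-subgroup \cite{Ho79}. It is an $\ell$-ideal, and the quotient by it satisfies $\kappa_k=1$.

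Let $\kappa_\alpha^\sigma$ be the result of applying $\sigma$ to each variable of $\kappa_\alpha$.

\begin{theorem}\label{t:basis}
For ranks $\alpha\le\beta$, the variety $\LP_n^\alpha\vee\Ab^\beta$ is defined within $\LP_n$ by
\[
\kappa_\beta^\sigma=1\qquad\text{and}\qquad z^rz\wedge\kappa_\alpha^\sigma=1,
\]
where $z$ is a new variable. Hence $\F_n(\Omega)$ is finitely based for every chain $\Omega$.
\end{theorem}

\begin{proof}
Both equations hold in $\LP_n^\alpha$ and in $\Ab^\beta$. Let $\m A$ be a transitive algebra that satisfies them. If it is an $\ell$-group, then it lies in $\Ab^\beta$. Otherwise some element of $\m A$ identifies two points. Composing it with elements of the skeleton, we find for each point $p$ some $z\in A$ with $z^rz(p)>p$. The second equation then forces every value of $\kappa_\alpha^\sigma$ to fix $p$. So $\m A\in\LP_n^\alpha$, and Lemma~\ref{l:orbits} completes the proof.
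\end{proof}

\begin{example}
Every pair $\alpha\le\beta$ occurs. Put $\Lambda_k=\Z^k$ for finite $k$, $\Lambda_\infty=\Q\lex\Z$, and let $\Lambda_\omega$ be the ordinal sum $\Z+\Z^2+\cdots$. The group $\Aut(\Z^k)$ has derived length $k$. Automorphisms of $\Lambda_\omega$ preserve its summands; this follows by induction, since collapsing the components of $\Lambda_\omega$ yields $1+\Lambda_\omega$. Hence $\beta(\Lambda_\alpha)=\alpha$ for every rank $\alpha$. Now let
\[
\Omega=\Lambda_\alpha+(\Lambda_\beta\lex\mathbb N),
\]
omitting the first summand if $\alpha=0$. The integral points are those of the first summand, and $\Aut(\Omega)\cong\Aut(\Lambda_\alpha)\times\Aut(\Lambda_\beta)$. So $\Omega$ has ranks $\alpha$ and $\beta$.

For $n\ge2$, different pairs give different varieties. Indeed, by Theorem~\ref{t:basis}, $\LP_n^\alpha\vee\Ab^\beta$ contains $\F_n(\Lambda_\rho)$ iff $\rho\le\alpha$, and it contains $\Aut(\Lambda_\rho)$ iff $\rho\le\beta$.
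\end{example}

\section{Decidability for $\F_n(\Omega)$}\label{s:decidability}

\subsection{Equations}

\begin{theorem}\label{t:equational}
For every chain $\Omega$ and every $n$, the equational theory of $\F_n(\Omega)$ is decidable. It is coNP-complete unless the algebra is trivial.
\end{theorem}

\begin{proof}
An equation holds in a join of two varieties iff it holds in both, and $\Ab^\beta=\LP_1^\beta$. So by Theorem~\ref{t:classification} it suffices to treat the varieties $\LP_n^\alpha$ with $\alpha>0$. By Theorems~\ref{t:generators} and~\ref{t:powers}, we must decide whether $\varepsilon$ fails in $\F_n(J\lex\Z)$, where $J$ is $\Q$ or $\Z^k$, and $k$ is either fixed or equal to $|\varepsilon|^2-1$.

Push all inverses down to the variables. For each occurrence of a subterm, regarding the $x^{(m)}$ as atomic, introduce two unknown points, its input and its output. Products, joins, meets and $1$ impose the evident order conditions on these points. We require the two sides of $\varepsilon$ to have the same input and different outputs.

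Suppose that $x$ is interpreted by $f$, and that $x^{(m)}$ has input $p$ and output $q$. By Lemma~\ref{l:structure}(1), this means
\begin{align*}
&q=f(p-i)+i &&\text{if } m=2i,\\
&f(q-1-i)+i<p\le f(q-i)+i &&\text{if } m=2i+1 .
\end{align*}
Introduce further unknowns for the values of $f$ that occur here.

It remains to express that finitely many prescribed values are those of some $f\in\F_n(J\lex\Z)$. This holds iff any two prescriptions $(i,a)\mapsto(j,b)$ and $(i',a')\mapsto(j',b')$ satisfy the following conditions.
\begin{enumerate}
\item If $J=\Q$, then $i-i'$ and $j-j'$ have the same sign. If $J=\Z^k$, then they are both zero or have the same leading term.
\item If $i=i'$, then $\lceil(b-b')/n\rceil\le\lceil(a-a')/n\rceil$.
\end{enumerate}
Both conditions are necessary. The first provides the global part, by \eqref{e:leading} or by the homogeneity of $\Q$. The second ensures that
\[
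x\mapsto\min\bigl(b+n\lceil(x-a)/n\rceil\bigr),
\]
with the minimum taken over the prescriptions at $i$, is a suitable local part at $i$. The local parts at all other indices can be the identity.

The inequality in (2) says that some integer $c$ has $(c-1)n<a-a'$ and $b-b'\le cn$. When $J=\Q$, only the order of the first coordinates matters, so they too can be taken to be integers. Thus failure of $\varepsilon$ is expressed by an existential sentence of Presburger arithmetic, computable in polynomial time. Truth of such sentences is in NP, by the bounds on integer solutions in \cite{BT}.

Finally, a non-trivial $\F_n(\Omega)$ satisfies exactly the lattice equations of distributive lattices, and deciding these is coNP-hard \cite{BHR}.
\end{proof}

\subsection{Simulating counter machines}

In $\F(\Omega)$ we have $u(p)\le v(p)$ iff $v^\ell u(p)\le p$. Let $\Phi(p)$ be a condition built by conjunction and disjunction from inequalities $u(p)\le v(p)$ between terms. Replace each inequality by $v^\ell u$, each conjunction by $\vee$, and each disjunction by $\wedge$. The resulting term $w$ satisfies $w(p)\le p$ iff $\Phi(p)$. So the statement that $\Phi(p)$ holds for all $p$ is expressed by the equation $w\le1$, uniformly in $\Omega$. In particular, we can express conditions of the form ``for all $p$, if $u(p)>p$, then $\Phi(p)$''.

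\begin{theorem}\label{t:undecidable}
Let $\mathcal K$ be a class of distributive $\ell$-pregroups. If $\Aut(\Z^2)$ or $\F(\Z)$ embeds in a member of $\mathcal K$, then the quasiequational theory of $\mathcal K$ is undecidable.
\end{theorem}

\begin{proof}
A two-counter machine has finitely many states, including a start state $q_0$ and a halting state $q_h$. Each state other than $q_h$ carries one instruction. An \emph{increment} adds $1$ to a counter and moves to a specified state. A \emph{test} of a counter moves to one specified state if the counter is $0$, and otherwise subtracts $1$ from it and moves to another. We may assume that no instruction leads to $q_0$. It is undecidable whether such a machine halts from the configuration $(q_0,0,0)$ \cite{Mi}.

Given a machine, we use variables $c,t,y_1,y_2$ and a variable $x_q$ for each state. For a transition from $q$ to $q'$ that changes the counters by $d_1,d_2\in\{-1,0,1\}$, the associated \emph{step condition} at $p$ is
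\[
tx_q(p)\le x_{q'}t(p)\quad\text{and}\quad y_it(p)=c^{d_i}ty_i(p)\ \text{ for } i=1,2,
\]
where $c^{-1}$ stands for $c^\ell$. Let $\Sigma$ be a finite set of equations that express the following, for all points $p$.
\begin{enumerate}
\item $cc^\ell=c^\ell c=t^\ell t=1$, $x_{q_h}\le1$, and $x_q\le c$ for all $q$.
\item If $x_{q_0}(p)>p$, then $y_1(p)=y_2(p)=p$.
\item If $y_i(p)>p$, then $tc(p)=ct(p)$, for $i=1,2$.
\item If $q$ carries an increment and $x_q(p)>p$, then its step condition holds at $p$.
\item If $q$ carries a test of counter $i$ and $x_q(p)>p$, then either $y_i(p)\le p$ and the step condition of the zero branch holds, or $c(p)\le y_i(p)$ and the step condition of the other branch holds.
\end{enumerate}
We show that the quasiequation $\Sigma\Rightarrow x_{q_0}\le1$ holds in $\mathcal K$ iff the machine halts.

Suppose that it fails in a member of $\mathcal K$. By \cite{GH} it then fails in some $\F(\Omega)$. By (1), $c$ is an automorphism and $t$ is strictly increasing. Say that a point $p$ \emph{encodes} the configuration $(q,m_1,m_2)$ if $x_q(p)>p$ and $y_i(p)=c^{m_i}(p)$ for $i=1,2$. By (2), some point encodes $(q_0,0,0)$.

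Let $p$ encode $(q,m_1,m_2)$. By (1), $q\ne q_h$ and $c(p)>p$. For $0\le k<m_i$ we have $y_i(c^kp)\ge y_i(p)>c^kp$, so (3) gives $tc^{k+1}(p)=ctc^k(p)$. Hence $ty_i(p)=c^{m_i}t(p)$. Moreover, $y_i(p)\le p$ iff $m_i=0$, and $c(p)\le y_i(p)$ iff $m_i\ge1$. So by (4) and (5), the step condition of the transition actually taken by the machine holds at $p$. It yields
\[
x_{q'}(tp)\ge tx_q(p)>tp\qquad\text{and}\qquad y_i(tp)=c^{m_i+d_i}(tp).
\]
Thus $tp$ encodes the next configuration. By induction, the machine never halts.

Conversely, let $(q(j),m_1(j),m_2(j))_{j\ge0}$ be an infinite run from $(q_0,0,0)$. We refute the quasiequation in both algebras.

In $\Aut(\Z^2)$, let $c(j,a)=(j,a+1)$ and $t(j,a)=(j+1,a)$. Let $x_q$ agree with $c$ at the points $(j,a)$ with $j\ge0$ and $q(j)=q$, and fix all other points. Let $y_i(j,a)=(j,a+m_i(j))$ for $j\ge0$, and let $y_i$ fix all other points. Then $c$ and $t$ commute, and each point $(j,a)$ with $j\ge0$ encodes the $j$th configuration. Conditions (1)--(5) hold, but $x_{q_0}\not\le1$.

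In $\F(\Z)$, put $p_0=0$ and $p_{j+1}=p_j+j+2$, and note that $m_i(j)\le j$. Let $c(p)=p+1$. Let $t$ fix the negative integers and add $j+2$ on $[p_j,p_{j+1})$. Let $x_q$ send $p_j$ to $p_j+1$ whenever $q(j)=q$, and let $y_i$ send each interval $[p_j,p_j+m_i(j)]$ to its top point. Both $x_q$ and $y_i$ fix all other points. These maps are order-preserving and finite-to-one, and they satisfy (1) and (2). If $y_i(p)>p$, then $p$ and $p+1$ lie in the same interval $[p_j,p_{j+1})$, which gives (3). Conditions (4) and (5) concern only the points $p_j$, and they hold because $t(p_j+a)=p_{j+1}+a$ for $0\le a\le j+1$. Again $x_{q_0}\not\le1$.
\end{proof}

\subsection{Quasiequations}

\begin{theorem}\label{t:dichotomy}
For every chain $\Omega$ and every $n$, the following are equivalent.
\begin{enumerate}
\item $\Aut(\Omega)$ is abelian.
\item The universal theory of $\F_n(\Omega)$ is decidable.
\item The quasiequational theory of $\F_n(\Omega)$ is decidable.
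\end{enumerate}
If $\Omega$ is integral, they are also equivalent to the decidability of the first-order theory of $\F_n(\Omega)$.
\end{theorem}

\begin{proof}
Clearly (2) implies (3). If $\Aut(\Omega)$ is not abelian, then neither is its action on some orbit. So $\Aut(\Z^2)$ embeds in $\F_n(\Omega)$ by Lemma~\ref{l:towers}, and (3) fails by Theorem~\ref{t:undecidable}.

Assume (1). We decompose $\F_n(\Omega)$ along the lines of the classical description of abelian automorphism groups of chains \cite{CE}. The convex hulls of the orbits partition $\Omega$, since $gp\le q\le hp$ implies $h^{-1}q\le p\le g^{-1}q$. They are invariant by Lemma~\ref{l:orbits}. So $\F_n(\Omega)$ is the direct product of the algebras $\F_n(C)$, where $C$ ranges over these hulls.

Each $\Aut(C)$ acts freely on $C$. For suppose that $g\in\Aut(C)$ fixes $q$ and moves $p$. By commutativity, $g$ fixes the whole orbit of $q$, which contains points $a<p<b$. The map that agrees with $g$ on $[a,b]$ and is the identity elsewhere is an automorphism. It does not commute with an automorphism sending $a$ to $b$, a contradiction.

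It follows that $\Aut(C)$ is totally ordered. If $C$ has an integral component, then the shift of that component is an automorphism of $C$, so freeness forces $C\cong\Z$. Otherwise $\F_n(C)=\Aut(C)$ by Lemma~\ref{l:structure}. Discarding trivial factors, we obtain
\[
\F_n(\Omega)\cong\F_n(\Z)^I\times\prod_{s\in S}\m H_s ,
\]
where the $\m H_s$ are non-trivial totally ordered abelian groups. If $\Omega$ is integral, then $S$ is empty.

The universal theory of a direct product is determined by those of its factors. Indeed, a finite system of equations and inequations is solvable in the product iff the inequations can be distributed among the factors so that each factor solves its share together with all the equations. By \cite{GK}, $\F_n(\Omega)$ therefore has the same universal theory as $\F_n(\Z)^I\times\Z^S$.

The map $f\mapsto(f(0),\dots,f(n-1))$ interprets $\F_n(\Z)$ in Presburger arithmetic, since the relation $f(x)=y$ is definable from this tuple. So $\F_n(\Z)$ and $\Z$ have decidable first-order theories. This property passes to direct powers and to finite products \cite{FV}, which proves (2) and the final assertion.
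\end{proof}

We conclude with the case in which no period is imposed.

\begin{corollary}
Let $\Omega$ be a chain. If $\Omega$ has an integral point, then $\V(\F(\Omega))=\DLP$; otherwise $\V(\F(\Omega))=\Ab^{\beta(\Omega)}$. The equational theory of $\F(\Omega)$ is always finitely based and decidable. Its quasiequational theory is decidable iff $\Omega$ has no integral points and $\Aut(\Omega)$ is abelian.
\end{corollary}

\begin{proof}
If there is an integral point, then $\F(\Z)$ embeds in $\F(\Omega)$. By \cite{GG1}, $\F(\Z)$ generates $\DLP$ and this variety has a decidable equational theory. The quasiequational theory of $\F(\Omega)$ is undecidable by Theorem~\ref{t:undecidable}. If there is no integral point, then $\F(\Omega)=\F_1(\Omega)$ by Lemma~\ref{l:structure}(3), and Theorems~\ref{t:classification}, \ref{t:basis}, \ref{t:equational} and~\ref{t:dichotomy} apply with $n=1$.
\end{proof}

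\begin{thebibliography}{99}

\bibitem{BHR} P.A. Bloniarz, H.B. Hunt III, D.J. Rosenkrantz, Algebraic structures with hard equivalence and minimization problems, J. ACM 31 (1984), 879--904.

\bibitem{BT} I. Borosh, L.B. Treybig, Bounds on positive integral solutions of linear Diophantine equations, Proc. Amer. Math. Soc. 55 (1976), 299--304.

\bibitem{CE} C.C. Chang, A. Ehrenfeucht, A characterization of abelian groups of automorphisms of a simply ordering relation, Fund. Math. 51 (1962/63), 141--147.

\bibitem{FV} S. Feferman, R.L. Vaught, The first order properties of products of algebraic systems, Fund. Math. 47 (1959), 57--103.

\bibitem{GG1} N. Galatos, I.A. Gallardo, Decidability of distributive $\ell$-pregroups, arXiv:2310.13175.

\bibitem{GG2} N. Galatos, I.A. Gallardo, Generation and decidability for periodic $\ell$-pregroups, arXiv:2403.05099.

\bibitem{GH} N. Galatos, R. Hor\v{c}\'{\i}k, Cayley's and Holland's theorems for idempotent semirings and their applications to residuated lattices, Semigroup Forum 87 (2013), 569--589.

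\bibitem{GJ} N. Galatos, P. Jipsen, Periodic lattice-ordered pregroups are distributive, Algebra Universalis 68 (2012), 145--150.

\bibitem{GS1} N. Galatos, S. Santschi, Axiomatizing small varieties of periodic $\ell$-pregroups, arXiv:2503.18660.

\bibitem{GS2} N. Galatos, S. Santschi, Proper varieties of distributive $\ell$-pregroups are periodic, arXiv:2610.16775.

\bibitem{Gl} A.M.W. Glass, Ordered Permutation Groups, London Math. Soc. Lecture Note Series 55, Cambridge University Press, 1981.

\bibitem{GlGu} A.M.W. Glass, Y. Gurevich, The word problem for lattice-ordered groups, Trans. Amer. Math. Soc. 280 (1983), 127--138.

\bibitem{GHM} A.M.W. Glass, W.C. Holland, S.H. McCleary, The structure of $\ell$-group varieties, Algebra Universalis 10 (1980), 1--20.

\bibitem{GK} Y. Gurevich, A.I. Kokorin, Universal equivalence of ordered abelian groups, Algebra i Logika 2 (1963), 37--39.

\bibitem{Ho76} W.C. Holland, The largest proper variety of lattice ordered groups, Proc. Amer. Math. Soc. 57 (1976), 25--28.

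\bibitem{Ho79} W.C. Holland, Varieties of $\ell$-groups are torsion classes, Czechoslovak Math. J. 29 (1979), 11--12.

\bibitem{Ho85} W.C. Holland, Varieties of automorphism groups of orders, Trans. Amer. Math. Soc. 288 (1985), 755--763.

\bibitem{HM} W.C. Holland, S.H. McCleary, Solvability of the word problem in free lattice-ordered groups, Houston J. Math. 5 (1979), 99--105.

\bibitem{Mi} M.L. Minsky, Computation: Finite and Infinite Machines, Prentice-Hall, 1967.

\bibitem{Wo} S. Wolfenstein, Valeurs normales dans un groupe r\'eticul\'e, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 44 (1968), 337--342.

\end{thebibliography}

\end{document}
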